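\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\newcommand{\G}{\mathbb G}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\fra}{Fra\"{\i}ss\'e}
\newcommand{\ai}[1]{\alpha^\infty_{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The confluent \fra\ continuum]{Subcontinua, orbits, and a topological characterization of the confluent \fra\ continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

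\begin{abstract}
Charatonik, Kwiatkowska and Roe obtained a continuum $|\G|$ from the projective \fra\ limit of finite connected graphs with confluent epimorphisms. We prove that a compactum embeds in $|\G|$ if and only if every continuous compact-valued map from it to the Hilbert cube has approximate selections. In particular, $|\G|$ contains every tree-like continuum, at every point. We characterize $|\G|$ as the only confluently graph-like, projectively homogeneous continuum other than the point and the universal solenoid. Distinct solenoids in $|\G|$ are disjoint. The homeomorphism group has continuum many orbits, all dense and one comeager, and these orbits cannot be classified by countable structures.
\end{abstract}

\maketitle

\section{Introduction}

Projective \fra\ limits were introduced by Irwin and Solecki \cite{IS}, who used them to construct the pseudo-arc and to characterize it among chainable continua by an approximate homogeneity property. Panagiotopoulos and Solecki \cite{PS} obtained the Menger curve from finite connected graphs with monotone epimorphisms. A general theory of approximate homogeneity for continua was developed by Barto\v s and Kubi\'s \cite{BK}.

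Charatonik, Kwiatkowska and Roe \cite{CKR} replaced monotone epimorphisms by confluent ones. The limit $\G$ then realizes a new continuum $|\G|$. By their Theorems 1.1 and 1.2, it is one-dimensional, indecomposable and hereditarily unicoherent. It contains the pseudo-arc, the universal pseudo-solenoid, a Cantor fan with any prescribed top, and the universal solenoid, but no other solenoid. Some of its points lie on a solenoid and some do not, so its homeomorphism group $H(|\G|)$ has at least two orbits. They ask which continua embed in $|\G|$, how $|\G|$ can be characterized, and what its orbits are like. We know of no later progress on these problems, and we address all three here.

Let $Q\subseteq \ell_2$ be the Hilbert cube and $2^Q$ the space of its nonempty compact subsets with the Hausdorff metric. An \emph{$\eps$-selection} of $\Phi\colon X\to 2^Q$ is a continuous $s\colon X\to Q$ with $\dist(s(x),\Phi(x))<\eps$ for all $x$. A compactum $X$ has the \emph{selection property} if every continuous $\Phi\colon X\to 2^Q$ has an $\eps$-selection for every $\eps>0$. It has the selection property \emph{at $x_0$} if, moreover, $s(x_0)$ can be taken within $\eps$ of any given point of $\Phi(x_0)$.

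\begin{theorem}\label{A}
For a compactum $X$ the following are equivalent.
\begin{enumerate}
\item $X$ embeds in $|\G|$.
\item Embeddings form a dense $G_\delta$ subset of $C(X,|\G|)$.
\item $X$ has the selection property.
\item For every open map $g$ of a compactum $Z$ onto $X$ and every $\eps>0$, some closed subset of $Z$ is mapped by $g$ onto $X$ with fibers of diameter less than $\eps$.
\end{enumerate}
Moreover, $X$ has the selection property at $x_0$ if and only if for every $y\in|\G|$ there is an embedding $X\to|\G|$ taking $x_0$ to $y$.
\end{theorem}

\begin{corollary}\label{Acor}\leavevmode
\begin{enumerate}
\item Every tree-like continuum embeds in $|\G|$, with any given point sent to any given point.
\item A circle-like continuum $X$ embeds in $|\G|$ if and only if $\check H^1(X;\mathbb Z)$ is divisible. Thus the pseudo-circle does not embed, and a solenoid of pseudo-arcs embeds exactly when the underlying solenoid is universal.
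\end{enumerate}
\end{corollary}

By a \emph{geometric graph} we mean a connected compact polyhedron of dimension at most one. Following Oversteegen and Prajs \cite{OP}, a continuum $X$ is \emph{confluently graph-like} if for every $\eps>0$ it has a confluent $\eps$-map onto a geometric graph. We call $X$ \emph{projectively homogeneous} if for any two confluent maps $f_1,f_2$ of $X$ onto the same geometric graph and any $\eps>0$ there is $h\in H(X)$ with $d(f_1,f_2h)<\eps$. The next result is the confluent counterpart of the Irwin--Solecki characterization. It makes no assumption about which graphs are confluent images of $X$.

\begin{theorem}\label{B}
Up to homeomorphism there are exactly three confluently graph-like, projectively homogeneous continua: the point, the universal solenoid, and $|\G|$.
\end{theorem}

Finally, we strengthen the non-homogeneity theorem of \cite{CKR}.

\begin{theorem}\label{C}\leavevmode
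\begin{enumerate}
\item Distinct solenoids in $|\G|$ are disjoint, and their union is meager.
\item The action of $H(|\G|)$ on $|\G|$ has exactly $2^{\aleph_0}$ orbits. Each of them is dense and has cardinality $2^{\aleph_0}$, and one of them is comeager.
\item The orbit equivalence relation of this action is not classifiable by countable structures.
\end{enumerate}
\end{theorem}

These results settle Questions 10.1--10.5 and Problems 10.6 and 10.7 of \cite{CKR}. Theorem~\ref{A} is proved in Section~\ref{s:emb}. Its closest predecessor is the sufficient condition for embeddability in \cite[Theorem 6.7]{CKR}, from which we take the idea of lifting along a \fra\ sequence; approximate lifting through confluent maps was studied earlier in \cite{CP}. Theorem~\ref{B} is proved in Section~\ref{s:char}, and Theorem~\ref{C} in Sections \ref{s:sol} and~\ref{s:orb}.

\section{Definitions and background results}

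Compacta are nonempty and metric. Maps between spaces are continuous, while functions need not be. A surjective map is \emph{confluent} if each component of the preimage of a subcontinuum is mapped onto that subcontinuum. Monotone surjections, open surjections, and compositions of confluent maps between compacta are confluent.

As in \cite{CKR}, the edge relation $\sim$ of a graph is reflexive and symmetric, and subgraphs are induced. In a product of graphs $\sim$ is defined coordinatewise. For a finite graph $A$, let $\|A\|$ be the polyhedron with one unit segment $[a,a']$ for each nondegenerate edge, with the path metric. A homomorphism $g$ induces a simplicial map $\|g\|$.

A surjective homomorphism $g\colon B\to A$ of finite graphs is \emph{confluent} if, whenever $g(b)\sim a'$, there is a path from $b$ that ends in $g^{-1}(a')$ and stays in $g^{-1}(g(b))$ until then; see \cite[Theorem 3.3]{CKR}. In this case $\|g\|$ is a monotone map followed by an open one, so it is confluent. We call $g$ \emph{light} if it collapses no nondegenerate edge. If $g$ is light and confluent, then $\|g\|$ is open. Two facts about a confluent $g$ are immediate from the definition. If $A$ is connected, the restriction of $g$ to any component of $B$ is confluent. If $p\colon C\to A$ is any homomorphism, the projection of $\{(c,b)\colon p(c)=g(b)\}$ onto $C$ is confluent.

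Write $M=|\G|$ and let $\pi\colon\G\to M$ be the quotient by the edge relation. An automorphism $\theta$ of $\G$ induces $\hat\theta\in H(M)$. As a projective \fra\ limit, $\G$ has the following properties, in which $A,B$ are finite connected graphs \cite{IS,PS,CKR}.
\begin{itemize}
\item[(E)] For confluent $q\colon\G\to A$ and $g\colon B\to A$ there is a confluent $q'\colon \G\to B$ with $gq'=q$.
\item[(H)] For confluent $q_1,q_2\colon\G\to A$ there is an automorphism $\theta$ with $q_1=q_2\theta$.
\end{itemize}
Fix a \fra\ sequence $\{F_n,\alpha_n\}$ with limit $\G$, bonding maps $\alpha^m_n$ and projections $\ai n$. The confluent epimorphisms $\G\to A$ are those of the form $q_0\ai n$ with $q_0$ confluent. Every graph is a confluent image of its subdivisions, so we may assume that all $F_n$ are triangle-free. We take $F_0$ to be a single vertex. The \emph{cells} $\pi((\ai n)^{-1}(v))$, $v\in F_n$, form a closed cover of $M$ with intersection graph $F_n$, and their largest diameter $\mu_n$ tends to $0$.

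There is a vertex ${\bf y}^*\in\G$ such that in (E) the value $q'({\bf y}^*)$ can be any prescribed vertex of $g^{-1}(q({\bf y}^*))$. Indeed, pointed connected graphs amalgamate: take the component of the fiber product containing the pair of base points. A \fra\ sequence for pointed graphs is also one for unpointed graphs, and its base points give ${\bf y}^*$. Fix a function $\sigma\colon M\to\G$ with $\pi\sigma=\id$ and $\sigma\pi({\bf y}^*)={\bf y}^*$.

\begin{definition}
A \emph{coloring} of a compactum $X$ by a finite graph $A$ is a function $f\colon X\to A$ such that $f(x)\sim f(x')$ whenever $d(x,x')$ is sufficiently small. Equivalently, fibers over nonadjacent vertices have disjoint closures. A coloring is \emph{$\delta$-fine} if it is onto and $f(x)\sim f(x')$ implies $d(x,x')\le\delta$. A \emph{lift} of $f$ through $g\colon B\to A$ is a coloring $h\colon X\to B$ with $gh=f$.
\end{definition}

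The function $\chi_n=\ai n\sigma\colon M\to F_n$ is a $2\mu_n$-fine coloring. It is onto because the one-point fibers of $\pi$ are dense in $\G$ \cite[Section 9.4]{CKR}. Note that the image of a continuum under a coloring is connected.

\begin{lemma}\label{col}
Let $X$ be a compactum and $x_0\in X$.
\begin{enumerate}
\item If $\dim X\le1$, then $X$ has arbitrarily fine colorings by triangle-free graphs that are constant near $x_0$.
\item Let $f\colon X\to A$ be a coloring. If $u\colon X\to C$ is a sufficiently fine coloring and $x_c\in u^{-1}(c)$, then $p(c)=f(x_c)$ defines a homomorphism $p\colon C\to A$ with $pu(x)\sim f(x)$ for all $x$.
\item Let $f\colon X\to A$ be a coloring with $A$ triangle-free. There is a map $\bar f\colon X\to\|A\|$ with $d(\bar f,f)\le\frac12$, and with $\bar f(x_0)=f(x_0)$ if $f$ is constant near $x_0$. If $g\colon B\to A$ is light and a map $s\colon X\to\|B\|$ satisfies $\dist(s(x),\|g\|^{-1}(\bar f(x)))<\frac14$ for all $x$, then $f$ has a lift $h$ with $d(h(x),s(x))<\frac34$ for all $x$.
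\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a map with small fibers into a one-dimensional polyhedron. Triangulate finely, with the image of $x_0$ as a vertex. Color each point by a vertex nearest to its image and discard the unused vertices. Part (2) is immediate.

(3) Choose maps $u_a\colon X\to[0,1]$ equal to $1$ on $f^{-1}(a)$, with disjoint supports for nonadjacent vertices. If $f$ is constant near $x_0$, arrange that $u_a(x_0)=0$ for $a\neq f(x_0)$. At most two of these maps are nonzero at any point, so $\bar f=\sum u_a a/\sum u_a$ works. Every point of $\|g\|^{-1}(\bar f(x))$ is within $\frac12$ of a vertex over $f(x)$. Hence we can choose $h(x)$ over $f(x)$ with $d(h(x),s(x))<\frac34$. Close points receive colors at distance less than $2$, so $h$ is a coloring.
\end{proof}

\section{Compacta that embed in $|\G|$}\label{s:emb}

Polyhedra in $Q$ are neighborhood retracts. Therefore, when the values of $\Phi$ lie in a polyhedron, the selection property gives approximate selections into that polyhedron. Since $2^Q$ is an absolute retract \cite{W}, the selection property passes to closed subsets, and the selection property at $x_0$ passes to closed subsets containing $x_0$. We also use the following consequence of partitions of unity.
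\begin{itemize}
\item[(S)] If a function $t\colon X\to Q$ satisfies $d(t(x),t(x'))\le\eps$ for all sufficiently close $x,x'$, then there is a map $s\colon X\to Q$ with $d(s,t)\le\eps$.
\end{itemize}

\begin{lemma}\label{crit}
Suppose that $X$ has arbitrarily fine colorings $u\colon X\to C$ that lift through every light confluent $g\colon B\to C$. Then $X$ has the selection property. If the value of the lift at $x_0$ can be any vertex over $u(x_0)$, then $X$ has the selection property at $x_0$.
\end{lemma}

\begin{proof}
Given $\Phi$ and $\eps$, take $u$ so fine that $u(x)\sim u(x')$ implies that the Hausdorff distance between $\Phi(x)$ and $\Phi(x')$ is less than $\eps$. Pick $x_c\in u^{-1}(c)$, with $x_{u(x_0)}=x_0$, and a finite $\eps$-net $N_c\subseteq\Phi(x_c)$. Let $B=\{(c,t)\colon t\in N_c\}$, where distinct $(c,t)$ and $(c',t')$ are adjacent if $c\ne c'$, $c\sim c'$ and $d(t,t')<2\eps$. The projection $B\to C$ is light and confluent. If $x\mapsto(u(x),t(x))$ is a lift, then (S) turns $t$ into a $3\eps$-selection. For the last assertion, include the given point of $\Phi(x_0)$ in $N_{u(x_0)}$ and take it as $t(x_0)$.
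\end{proof}

\begin{proposition}\label{Msel}
The continuum $M$ has the selection property at $\pi({\bf y}^*)$.
\end{proposition}

\begin{proof}
Let $g\colon B\to F_n$ be light and confluent and let $g(b)=\ai n({\bf y}^*)$. Applying (E) to the component of $b$, we get $q\colon\G\to B$ with $gq=\ai n$ and $q({\bf y}^*)=b$. Then $q\sigma$ is a lift of $\chi_n$, and Lemma~\ref{crit} applies.
\end{proof}

We now work towards the converse.

\begin{lemma}\label{dim}
If $X$ has the selection property, then $\dim X\le1$.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many nonempty open sets $U_a$ of diameter less than $\eps$, and let $A$ be their intersection graph. Take maps $u_a\colon X\to[0,1]$ vanishing off $U_a$ with $\max_a u_a=1$. Define $\ell_x\colon\|A\|\to\R$ by $\ell_x(a)=u_a(x)$ and, on an edge $[a,a']$, by
\[
\ell_x((1-t)a+ta')=(1-t)u_a(x)+tu_{a'}(x)-t(1-t)/4 .
\]
Put $\Phi(x)=\{\ell_x\ge\frac12\}$. This set is nonempty, and $\Phi$ has closed graph. The function $\ell_x$ is strictly convex on each edge. If $u_a(x)=\frac12$ and $u_{a'}(x)=1$, then $a\sim a'$ and $\ell_x$ increases from $a$ to $a'$. So $\ell_x$ has no local maximum with value $\frac12$. Hence $\{\ell_x>\frac12\}$ is dense in $\Phi(x)$, and $\Phi$ is continuous.

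Take a map $s\colon X\to\|A\|$ with $\dist(s(x),\Phi(x))<1$. Then $s(x)$ is at distance less than $2$ from some $a$ with $x\in U_a$. Two points with the same image are therefore joined by a chain of at most four sets $U_a$. Thus $s$ is a $4\eps$-map.
\end{proof}

\begin{lemma}\label{lift}
Let $X$ have the selection property. Then every coloring $f\colon X\to A$ with $A$ triangle-free lifts through every confluent $g\colon B\to A$. If $X$ has the selection property at $x_0$, $f$ is constant near $x_0$, and $g(b_0)=f(x_0)$, then the lift can be taken equal to $b_0$ near $x_0$.
\end{lemma}

\begin{proof}
If $g$ is light, then $x\mapsto\|g\|^{-1}(\bar f(x))$ is continuous, and Lemma~\ref{col}(3) gives a lift $h$. In the pointed case take $d(s(x_0),b_0)<\frac14$. Then $h(x_0)=b_0$, and $h$ is constant near $x_0$ because $g$ is light.

In general, let $B'$ be the quotient graph whose vertices are the components of the fibers of $g$. The induced homomorphism $B'\to A$ is light and confluent. So $B'$ is triangle-free and $f$ has a lift $f'\colon X\to B'$, which in the pointed case is equal near $x_0$ to the component of $b_0$. Let $L_c$ be the closure of $f'^{-1}(c)$. For each nondegenerate edge $c\sim c'$ choose adjacent vertices $b_{cc'}\in c$ and $b_{c'c}\in c'$.

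For fixed $c$ the sets $L_c\cap L_{c'}$, $c'\ne c$, are pairwise disjoint, and in the pointed case they miss $x_0$. Take a spanning tree of $\|c\|$. As it is an absolute retract, there is a map $\phi_c$ from $L_c$ into it that equals $b_{cc'}$ on each $L_c\cap L_{c'}$. In the pointed case we also require $\phi_{f'(x_0)}(x_0)=b_0$. Let $h(x)$ be a vertex nearest to $\phi_{f'(x)}(x)$.

Suppose that $x$ is in the closures of both $h^{-1}(b)$ and $h^{-1}(b')$, where $b\in c$ and $b'\in c'$. If $c=c'$, then $b$ and $b'$ are within $\frac12$ of $\phi_c(x)$. Otherwise $b=b_{cc'}$ and $b'=b_{c'c}$. In both cases $b\sim b'$, so $h$ is the required lift.
\end{proof}

\begin{lemma}\label{liftG}
Let $X$ have the selection property. Let $u\colon X\to C$ be a coloring with $C$ triangle-free, $p\colon C\to D$ a homomorphism, and $q\colon\G\to D$ a confluent epimorphism. Then there is a function $\psi\colon X\to\G$ such that $q\psi=pu$ and $\pi\psi$ is continuous. If $X$ has the selection property at $x_0$, $u$ is constant near $x_0$, and $q({\bf y})=pu(x_0)$, we can have $\psi(x_0)={\bf y}$.
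\end{lemma}

\begin{proof}
Write $q=q_0\ai m$. Lift $u$ to $\{(c,v)\in C\times F_m\colon p(c)=q_0(v)\}$ and let $f_m\colon X\to F_m$ be the second coordinate. Then lift successively to colorings $f_n\colon X\to F_n$, $n>m$. In the pointed case keep $f_n=\ai n({\bf y})$ near $x_0$. These colorings define $\psi$. For each $n\ge m$, sufficiently close points are sent by $\pi\psi$ into intersecting cells of $F_n$, so $\pi\psi$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Clearly (2) implies (1), and (1) implies (3) by Proposition~\ref{Msel}. That proposition also gives the ``if'' part of the last assertion.

Assume (3). By the Baire theorem, (2) follows once we approximate a given map $\phi\colon X\to M$ by $2\eps$-maps. Fix $n$. Lemmas \ref{dim} and \ref{col} give an $\eps$-fine coloring $u\colon X\to C$ with $C$ triangle-free and a homomorphism $p\colon C\to F_n$ with $pu(x)\sim\chi_n\phi(x)$.

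There is an embedding $j$ of $C$ in a finite connected vertex-transitive graph $\Gamma$. To see this, enlarge $C$ to a connected graph $C^+$. Form the Cayley graph of the vector space over $\mathbb Z/2$ with basis $C^+$ with respect to $\{c+c'\colon c\sim c'\}$, and take the component containing the basis.

By (E) there is a confluent $q\colon\G\to F_n\times\Gamma$ with first coordinate $\ai n$. Lemma~\ref{liftG} gives $\psi$ with $q\psi=(pu,ju)$. Then $d(\pi\psi,\phi)\le2\mu_n$. If $\pi\psi(x)=\pi\psi(x')$, then $ju(x)\sim ju(x')$, so $d(x,x')\le\eps$. This proves (2).

If $X$ has the selection property at $x_0$, we argue in the same way in the nonempty closed set $\{\phi\colon\phi(x_0)=y\}$. Take $u$ constant near $x_0$ and $p$ with $pu(x_0)=\chi_n(y)$. After choosing $q$, compose $j$ with an automorphism of $\Gamma$ so that $q\sigma(y)=(pu(x_0),ju(x_0))$. Then we can have $\psi(x_0)=\sigma(y)$.

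To get (4) from (3), embed $Z$ in $Q$ and let $s$ be an $\eps/3$-selection of the continuous map $x\mapsto g^{-1}(x)$. The set $\{z\in Z\colon d(z,sg(z))\le\eps/3\}$ is as required. Conversely, apply (4) to the projection of $\{(x,t)\colon t\in\Phi(x)\}$ onto $X$, which is open. Choose points $(x,t(x))$ in the resulting closed set and use (S).
\end{proof}

The next proposition contains Corollary~\ref{Acor}(2). We need the extra generality in Section~\ref{s:orb}. Recall that $\check H^1(X)=\check H^1(X;\mathbb Z)$ is the group of homotopy classes of maps $X\to S^1$. It is divisible exactly when every such map has continuous roots of all orders.

\begin{proposition}\label{uni}
Suppose that a continuum $X$ has, for every $\eps>0$, an $\eps$-map into a geometric graph with at most one simple closed curve. Then $X$ embeds in $M$ if and only if $\check H^1(X)$ is divisible. If $X$ is tree-like, it has the selection property at every point.
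\end{proposition}

\begin{proof}
Let $X$ embed in $M$ and let $f\colon X\to S^1$. If $s$ is a good enough approximate selection of $x\mapsto\{\zeta\colon\zeta^k=f(x)\}$, then the root nearest to $s(x)$ is continuous in $x$. So $\check H^1(X)$ is divisible.

For the converse we use Lemma~\ref{crit}. The proof of Lemma~\ref{col}(1) gives fine colorings $u\colon X\to C$ where $C$ is connected, triangle-free and has at most one cycle. If $X$ is tree-like, $C$ can be taken to be a tree. Let $g\colon B\to C$ be light and confluent. If $C$ is a tree, then lifting it edge by edge gives a section of $g$ through any prescribed vertex. This also proves the last assertion.

Otherwise, lift a path that runs repeatedly around the cycle until some vertex of $B$ recurs. This gives a closed path in $B$ winding $k\geq1$ times. Lifting the attached trees as well, we see that the connected $k$-fold covering $\tilde C\to C$ factors through $g$. By divisibility $\bar u$ lifts to $\|\tilde C\|$. So $u$ lifts to $\tilde C$ by Lemma~\ref{col}(3), and hence to $B$.
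\end{proof}

Together with Theorem~\ref{A}, this proves Corollary~\ref{Acor}.

\section{A topological characterization}\label{s:char}

\subsection{From maps to epimorphisms}

Let $A$ be a finite connected graph with at least two vertices. For an edge $e$ of $\|A\|$ let $N_r(e)$ be its closed $r$-neighborhood. Call a map $f$ from a continuum $X$ to $\|A\|$ \emph{nearly confluent} if for every edge $e$, every end $a'$ of $e$ and every $x\in f^{-1}(N_{1/10}(e))$ there is a continuum $L\ni x$ such that $f(L)\subseteq N_{1/4}(e)$ and $\dist(a',f(L))\le\frac1{20}$. A confluent map onto a nondegenerate geometric graph is nearly confluent for every triangulation.

\begin{lemma}\label{straight}
Let $f\colon X\to\|A\|$ be nearly confluent. Let $\{K_v\}_{v\in F}$ be a finite cover of $X$ by nonempty closed sets, with intersection graph $F$, such that $\diam f(K_v)<\frac1{20}$. Then there is a confluent $p\colon F\to A$ with $d(f(x),p(v))<2$ for $x\in K_v$.
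\end{lemma}

\begin{proof}
Pick $\phi(v)\in f(K_v)$. Adjacent vertices have $\phi$-images at distance less than $\frac1{10}$. Call $v$ \emph{$a$-central} if $d(\phi(v),a)\le\frac1{10}$, and \emph{central} if this holds for some $a\in A$. We use two facts.
\begin{enumerate}
\item[(i)] If $v$ is not central, then $\phi$ sends $v$ and all its neighbors into one open edge.
\item[(ii)] If $e=[a,a']$ and $\phi(v)\in N_{1/10}(e)$, then some path from $v$ to an $a'$-central vertex is sent by $\phi$ into $N_{3/10}(e)$.
\end{enumerate}
The first is clear. The second holds because $\{w\colon K_w\cap L\neq\emptyset\}$ is connected for a continuum $L$. In particular, central vertices exist.

First put $p(v)=a$ if $v$ is joined to an $a$-central vertex by a path whose image lies within $\frac13$ of $a$. Then treat the remaining vertices one at a time, giving each the value of a neighbor already treated. By (i) and induction, $d(p(v),\phi(v))<1$ for all $v$. All neighbors of an $a$-central vertex have value $a$; with (i), this shows that $p$ is a homomorphism. Also, each $v\in p^{-1}(a)$ is joined within $p^{-1}(a)$ to an $a$-central vertex.

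It remains to show that, for an $a$-central $v$, the path in (ii) lies in $p^{-1}(\{a,a'\})$. Let $w$ be on this path. If $\phi(w)\in e$, this is clear. Otherwise $\phi(w)$ is on another edge, within $\frac3{10}$ of some $c\in\{a,a'\}$. Follow the path from $w$ to the first central vertex. By (i) the image stays on that other edge, and so within $\frac3{10}$ of $c$. Hence $p(w)=c$. This gives the path condition for confluence, and surjectivity follows because $A$ is connected.
\end{proof}

\begin{lemma}\label{factor}
Let $f\colon X\to\|A\|$ be nearly confluent. If $\delta$ is small enough and $f'$ is a $\delta$-map of $X$ onto a geometric graph $G'$, then there are a triangulation $G'=\|F\|$ and a confluent $p\colon F\to A$ with $d(\|p\|f',f)<3$.
\end{lemma}

\begin{proof}
Triangulate $G'$ finely and apply Lemma~\ref{straight} to the $f'$-preimages of the closed $\frac12$-balls around the vertices.
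\end{proof}

Let $\mathcal K(X)$ be the class of geometric graphs that are confluent images of $X$.

\begin{proposition}\label{exist}
Both $M$ and the universal solenoid $S$ are confluently graph-like and projectively homogeneous. The class $\mathcal K(M)$ consists of all geometric graphs, and $\mathcal K(S)$ consists of the point, the arc and the circle.
\end{proposition}

\begin{proof}
Let $q_0\colon\G\to A_0$ be confluent. Obtain $A_{k+1}$ from $A_k$ by trisecting the edges, and regard all vertices as points of $\|A_0\|$. The nearest-vertex homomorphism $A_{k+1}\to A_k$ is confluent, so (E) gives compatible confluent $q_k\colon\G\to A_k$. They converge uniformly to a map of the form $f\pi$, where $f\colon M\to\|A_0\|$ and $d(q_k,f\pi)\le3^{-k}/2$.

Let $L\subseteq\|A_0\|$ be a continuum containing $f\pi({\bf z})$. The vertices of $A_k$ within $3^{-k}/2$ of $L$ form a connected set $L_k\ni q_k({\bf z})$. So there is a closed connected subgraph ${\bf C}_k\ni{\bf z}$ with $q_k({\bf C}_k)=L_k$. Any Hausdorff limit point of the continua $\pi({\bf C}_k)$ contains $\pi({\bf z})$ and is mapped by $f$ onto $L$. Thus $f$ is confluent. For $q_0=\ai n$ its fibers have diameter at most $2\mu_n$. Hence $M$ is confluently graph-like, and $\mathcal K(M)$ contains all geometric graphs.

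Let $f_1,f_2\colon M\to\|A\|$ be confluent, with $A$ nondegenerate. Lemma~\ref{straight}, applied to the cells of some $F_n$, gives confluent $q_1,q_2\colon\G\to A$ with $d(f_i\pi,q_i)<2$. If $q_1=q_2\theta$, then $d(f_1,f_2\hat\theta)<4$. The triangulation can be arbitrarily fine, so $M$ is projectively homogeneous.

The projections of $S$ onto circles are open, so $S$ is confluently graph-like, and it maps confluently onto the circle and the arc. By \cite[Sections 9.1 and 9.2]{CKR}, $S$ is the realization of the projective \fra\ limit of cycles with confluent epimorphisms. For a confluent map $S\to\|A\|$, Lemma~\ref{straight} gives a confluent $p$ from a cycle onto $A$. A component of a fiber of $p$ has at most two neighbors, so $A$ is a cycle or a path. If $A$ is a path with $k\ge2$ edges, then $p$ runs back and forth between its ends. So $p$ is a confluent epimorphism onto a $2k$-cycle followed by a fixed folding of that cycle onto $A$. In either case, (H) for cycles gives projective homogeneity as before.
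\end{proof}

\begin{proposition}\label{unique}
If $X$ and $Y$ are confluently graph-like and projectively homogeneous, and $\mathcal K(X)=\mathcal K(Y)$, then $X$ and $Y$ are homeomorphic.
\end{proposition}

\begin{proof}
We may assume that both are nondegenerate. We construct confluent maps $f_k\colon X\to G_k$ and $g_k\colon Y\to G_k$ onto nondegenerate geometric graphs, and $\eps_k>0$, such that the compact sets
\[
R_k=\{(x,y)\colon d(f_k(x),g_k(y))\le\eps_k\}
\]
decrease. Start arbitrarily. Lemma~\ref{factor}, for a fine triangulation of $G_k$, gives a confluent $2^{-k}$-map $f_{k+1}\colon X\to G_{k+1}$ and a confluent $r\colon G_{k+1}\to G_k$ with $d(rf_{k+1},f_k)<\eps_k/3$. Take a confluent $g\colon Y\to G_{k+1}$ and $h\in H(Y)$ with $d(rgh,g_k)<\eps_k/3$, and put $g_{k+1}=gh$. For small $\eps_{k+1}$ we have $R_{k+1}\subseteq R_k$, and the sets $\{x\colon(x,y)\in R_{k+1}\}$ have diameter at most $2^{-k}$. At every second step interchange the roles of $X$ and $Y$. Each $R_k$ projects onto both factors, so $\bigcap R_k$ is the graph of a homeomorphism.
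\end{proof}

\subsection{The possible confluent images}

In this subsection $X$ is a nondegenerate, confluently graph-like, projectively homogeneous continuum and $\mathcal K=\mathcal K(X)$. This class is closed under confluent images. It is also closed under certain fiber products.

\begin{lemma}\label{glue}
Let $G_1,G_2,G\in\mathcal K$ and let $g_i\colon G_i\to G$ be confluent. Suppose that each point of $G$ has an open neighborhood that is evenly covered by $g_1$ or by $g_2$. If $P=\{(y_1,y_2)\colon g_1(y_1)=g_2(y_2)\}$ is a nondegenerate geometric graph, then $P\in\mathcal K$.
\end{lemma}

\begin{proof}
Each point of $P$ has an open neighborhood that one of the projections $\pr_i$ maps homeomorphically onto an open subset of $G_i$. Triangulate $P$ so that every $N_{1/4}(e)$ lies in such a neighborhood. By projective homogeneity there are confluent $f_i\colon X\to G_i$ with $g_1f_1$ as close to $g_2f_2$ as we like. Composing $(f_1,f_2)$ with a neighborhood retraction onto $P$, we obtain, for any given $\eta>0$, a map $f\colon X\to P$ with $d(\pr_if,f_i)<\eta$ for $i=1,2$. By Lemma~\ref{factor} it suffices to show that $f$ is nearly confluent when $\eta$ is small.

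Fix an edge $e$, an end $a'$ of $e$, and the index $i$ that belongs to $e$. Write $N_r=N_r(e)$. For small $\eta$, the $\eta$-neighborhood of $\pr_i(N_{1/10})$ lies in $\pr_i(N_{1/5})$, and the $\eta$-neighborhood of $\pr_i(N_{1/5})$ misses the image of the boundary of $N_{1/4}$. Let $f(x)\in N_{1/10}$. Then $f_i(x)\in\pr_i(N_{1/5})$, so there is a continuum $L\ni x$ with $f_i(L)=\pr_i(N_{1/5})$. The continuum $f(L)$ misses the boundary of $N_{1/4}$ and hence lies in $N_{1/4}$. It contains a point whose projection is within $\eta$ of $\pr_i(a')$. For small $\eta$ this point is within $\frac1{20}$ of $a'$.
\end{proof}

\begin{proposition}\label{dich}
Either $\mathcal K$ consists of the point, the arc and the circle, or it contains all geometric graphs.
\end{proposition}

\begin{proof}
\emph{Step 1.} Every surjection of a finite connected graph onto a single edge is confluent, so $\mathcal K$ contains the arc. Let $T_k$ be the star with $k$ unit legs. If $T_k\in\mathcal K$, apply Lemma~\ref{glue} to the distance $g_1\colon T_k\to[0,1]$ from the center and to $g_2=1-g_1$. The fiber product is the complete bipartite graph $K_{k,k}$, so $K_{k,k}\in\mathcal K$. For $k=2$ this shows that $\mathcal K$ contains the circle. From now on assume that some member of $\mathcal K$ has a branch point.

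\emph{Step 2: $\mathcal K$ contains all $K_{k,k}$.} By Lemma~\ref{factor}, some $G'\in\mathcal K$ maps confluently onto both the circle and a graph with a branch point. As in the proof of Proposition~\ref{exist}, $G'$ is not a circle. It is not a tree either: a map from a tree to the circle lifts to $\R$, and confluence fails at a maximum of the lift. So $G'$ contains a simple closed curve and an edge outside it. Remove a small open interval from an edge of this curve and another from the outside edge. Collapsing each component of the remainder gives a monotone map of $G'$ onto a figure eight or onto $H_1$, where $H_k$ denotes a circle with $k$ arcs attached by an end at distinct points. Folding one loop maps the figure eight openly onto $H_1$. Thus $H_1\in\mathcal K$.

Map $H_k$ and $H_1$ onto the circle by collapsing the arcs to $k+1$ distinct points. The fiber product is $H_{k+1}$. By Lemma~\ref{glue} all $H_k$ are in $\mathcal K$. Collapsing the circle gives $T_k\in\mathcal K$, and Step 1 gives $K_{k,k}\in\mathcal K$.

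\emph{Step 3.} We show by induction on the number of vertices that $\mathcal K$ contains every connected multigraph $G$ without loops. Suppose that $G$ has edges $uv$ and $u'v'$ with four distinct ends. Obtain $G_1$ by collapsing all edges between $u$ and $v$, obtain $G_2$ by collapsing all edges between $u'$ and $v'$, and obtain $G_0$ by doing both. These multigraphs have no loops and fewer vertices. Each monotone map $G_i\to G_0$ is a homeomorphism over the complement of one point, and the two points are different. The fiber product is $G$, so $G\in\mathcal K$.

If there are no such edges, then $G$ is a point, or a star or a triangle with multiple edges. For a star with $m$ leaves, take $m$ vertices from one side of a large $K_{k,k}$ and collapse the subgraph spanned by all the others. For a triangle, split the vertices of a large $K_{3k,3k}$ into three copies of $K_{k,k}$ and collapse each copy. In both cases we get a multigraph that maps openly onto $G$ by identifying parallel edges. So again $G\in\mathcal K$.
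\end{proof}

Theorem~\ref{B} follows from Propositions \ref{exist}, \ref{unique} and \ref{dich}.

\section{Solenoids in $|\G|$}\label{s:sol}

Let $A$ consist of two oriented $4$-cycles $Z_1,Z_2$ with one common vertex $o$. Consider the following relations on $\{1,2,3,4\}$:
\begin{align*}
R_1&=\{(1,1),(1,3),(1,4),(3,2),(4,2),(2,2)\},\\
R_2&=\{(3,3),(3,1),(3,2),(1,4),(2,4),(4,4)\}.
\end{align*}
Define $g\colon B\to A$ by placing the vertices $1,2,3,4$ over $o$ and adding, for each $(k,l)\in R_i$, a path of length four from $k$ to $l$ that runs once around $Z_i$ in the positive direction. Both relations have full domain and range, so $g$ is light and confluent. The vertices lying on closed directed walks of $R_i$ form the set $E_i$, where $E_1=\{1,2\}$ and $E_2=\{3,4\}$. This graph codes the action of the free group of rank two on its boundary, a standard example of a subshift of finite type with no finite orbit; compare \cite{Pi}.

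\begin{lemma}\label{rec}
Let $m$ be a monotone map of a continuum $Y$ onto a solenoid $\Sigma$, let $J\subseteq Y$ be closed with $m(J)\ne\Sigma$, and let $i\in\{1,2\}$. There is a coloring $f\colon Y\to A$, equal to $o$ on a neighborhood of $J$, such that $h(J)\subseteq E_i$ for every lift $h$ of $f$ through $g$.
\end{lemma}

\begin{proof}
Some coordinate projection $\Sigma\to S^1$ sends $m(J)$ into the complement of a closed arc. Split this arc into three consecutive intervals and color them, in order, by the vertices of $Z_i\setminus\{o\}$. Color the rest of $S^1$ by $o$. Let $f_0$ be the resulting coloring of $\Sigma$ and put $f=f_0m$.

Let $h$ be a lift. Since $g$ is light and the fibers of $m$ are connected, $h=h_0m$ for some function $h_0$. Since $m$ is closed, each $s\in\Sigma$ has a neighborhood on which $h_0\sim h_0(s)$. In particular, $h_0$ is constant near every point near which $f_0$ is constant.

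Follow the trajectory of $s\in m(J)$ under the standard flow on $\Sigma$. Along it, $f_0$ is a step function running periodically around $Z_i$ in the positive direction. The function $h_0$ is constant on each step, and its consecutive values are adjacent. Its successive values over $o$ therefore form a directed walk of $R_i$. The trajectory returns to every neighborhood of $s$ at arbitrarily large times, so the walk returns to $h_0(s)$. Hence $h_0(s)\in E_i$.
\end{proof}

\begin{proposition}\label{nested}
For $i=1,2$, let $Y_i\subseteq M$ be a continuum with a monotone map onto a solenoid under which no proper subcontinuum is mapped onto. If $Y_1\cap Y_2\ne\emptyset$, then one of $Y_1,Y_2$ contains the other.
\end{proposition}

\begin{proof}
Otherwise, by hereditary unicoherence \cite[Theorem 1.1]{CKR}, $J=Y_1\cap Y_2$ is a proper subcontinuum of both. Apply Lemma~\ref{rec} to $Y_i$ with the index $i$. The two colorings combine to a coloring of $Y_1\cup Y_2$. By Theorem~\ref{A} and Lemma~\ref{lift} it has a lift $h$. But then $h(J)\subseteq E_1\cap E_2=\emptyset$.
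\end{proof}

Proper subcontinua of a solenoid are arcs or points. So distinct solenoids in $M$ are disjoint, which is the first half of Theorem~\ref{C}(1).

\section{Orbits of the homeomorphism group}\label{s:orb}

\subsection{Density and size of orbits}

\begin{proposition}\label{dense}
For every closed $K\subsetneq M$ and nonempty open $U\subseteq M$ there is $h\in H(M)$ with $h(K)\subseteq U$. Every orbit is dense and has cardinality $2^{\aleph_0}$.
\end{proposition}

\begin{proof}
Choose $n$ and $v,w\in F_n$ such that the cell of $v$ misses $K$ and the cell of $w$ lies in $U$. Form $D$ from two copies of $F_n$ by identifying $v$ in the first with $w$ in the second. Let $g_1\colon D\to F_n$ collapse the second copy to $v$, and let $g_2$ collapse the first to $w$. By (E) and (H) there are a confluent $q$ and an automorphism $\theta$ with $g_1q=\ai n$ and $\ai n\theta=g_2q$. If $\pi({\bf z})\in K$, then $q({\bf z})$ is in the first copy, so $\ai n\theta({\bf z})=w$. Thus $\hat\theta(K)\subseteq U$, and all orbits are dense.

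Next, let $Z$ be a $4$-cycle, and let $\iota$ act on $F_n\times Z$ by the antipodal map of $Z$. Take a confluent $q\colon\G\to F_n\times Z$ with first coordinate $\ai n$, and $\theta$ with $q\theta=\iota q$. Then $\hat\theta$ has no fixed point and $d(\hat\theta,\id)\le\mu_n$. So no point stabilizer is open in the Polish group $H(M)$. By the Baire theorem every stabilizer has uncountable index. Orbits are analytic, so they have cardinality $2^{\aleph_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(1)]
Only meagerness remains. Let $P$ be the set of points at which $M$ has the selection property. It is invariant, and nonempty by Proposition~\ref{Msel}, so it is dense. For fixed $\Phi$ and $\eps$, consider the set of $y$ such that each point of $\Phi(y)$ is at distance less than $\eps$ from $s(y)$ for some $\eps$-selection $s$. This set is open by compactness. It suffices to test a countable dense set of maps $\Phi$ and rational $\eps$, so $P$ is a $G_\delta$.

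If a solenoid contained $y\in P$, it would have the selection property at $y$. By Lemma~\ref{lift}, the coloring of Lemma~\ref{rec} for $J=\{y\}$ and $i=1$ would then have a lift with $h(y)=3\notin E_1$. So no solenoid meets $P$.
\end{proof}

\subsection{Generic embeddings}

We use a criterion of Rosendal, published in \cite[Section 3]{BMT}. Let a Polish group act continuously and topologically transitively on a Polish space. There is a comeager orbit provided that, for every neighborhood $V$ of the identity, each nonempty open set has a nonempty open subset $U$ such that $VW_1\cap W_2\ne\emptyset$ for all nonempty open $W_1,W_2\subseteq U$.

\begin{theorem}\label{generic}
If a continuum $Y$ embeds in $M$, then the action of $H(M)$ on $C(Y,M)$ by composition has a comeager orbit.
\end{theorem}

\begin{proof}
Suppose that $\phi_1,\phi_2\in C(Y,M)$ satisfy $\chi_n\phi_1(y)\sim\chi_n\phi_2(y)$ for all $y$, and let $m\ge n$. We find maps $\phi_i'$ with $d(\phi_i',\phi_i)\le2\mu_m$ and $h\in H(M)$ with $d(h,\id)\le2\mu_n$ and $h\phi_1'=\phi_2'$. The assumption holds for all pairs when $n=0$, and for all sufficiently close pairs when $n$ is fixed. So this verifies the criterion.

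By Lemma~\ref{col}, using the same points $x_c$ for both maps, there are a surjective coloring $u\colon Y\to C$ with $C$ triangle-free and homomorphisms $p_i\colon C\to F_m$ such that $p_iu(y)\sim\chi_m\phi_i(y)$ and $(p_1,p_2)$ maps $C$ into
\[
D_0=\{(v_1,v_2)\in F_m\times F_m\colon\alpha^m_n(v_1)\sim\alpha^m_n(v_2)\}.
\]
The projections $\pr_i\colon D_0\to F_m$ are confluent. Indeed, to move $v_1$ to a neighbor, first keep $v_1$ fixed and use the confluence of $\alpha^m_n$ to move $v_2$ into the fiber over $\alpha^m_n(v_1)$; after that, $v_1$ can be moved.

As $C$ is connected, its image lies in a component $D$ of $D_0$. Take a confluent $q\colon\G\to D$. Lemma~\ref{liftG} gives $\psi$ with $q\psi=(p_1u,p_2u)$, and (H) gives automorphisms $\theta_i$ with $\ai m\theta_i=\pr_iq$. Then $\phi_i'=\hat\theta_i\pi\psi$ and $h=\hat\theta_2\hat\theta_1^{-1}$ are as required.
\end{proof}

By Theorem~\ref{A}(2) the comeager orbit consists of embeddings, which we call \emph{generic}. Precomposition with a homeomorphism preserves genericity. Hence \emph{every homeomorphism between generically embedded continua extends to a homeomorphism of $M$}. When $Y$ is a point, Theorem~\ref{generic} says that $M$ has a comeager orbit.

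\subsection{Distinguishing orbits}

We blow up one point of the universal solenoid to an arc, and let the rest oscillate towards this arc in a prescribed way. Coding sequences modulo null sequences by limiting positions in a continuum is a known device; see \cite{Hj,KV}.

Write $S=\{(s_n)_{n\ge1}\in (S^1)^\N\colon s_n=s_{n+1}^{n+1}\}$. Let $\lambda(t)=(e^{it/n!})_n$ and ${\bf 1}=\lambda(0)$. If $s_1=e^{it}$ with $|t|\le1$, put
\[
\rho(s)=\max\bigl(|t|,\ \inf\{1/n\colon s_n=e^{it/n!}\}\bigr),
\]
and put $\rho(s)=1$ otherwise. Then $\rho$ is continuous, it vanishes only at ${\bf 1}$, and $\rho(\lambda(t))=|t|$ for $|t|\le1$. For $n\ge2$, the value $\max(\rho(s),1/n)$ depends only on $s_n$, and $\rho(s)\le1/n$ exactly when $s_n$ lies in the arc $J_n=\{e^{it/n!}\colon|t|\le1/n\}$.

For $z\in[\frac13,\frac23]^\N$ let $\gamma_z\colon[1,\infty)\to[0,1]$ take the values
\[
0,\,1,\,z_1,\,1,\,0,\,1,\,z_2,\,1,\,0,\,\dots
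\]
at $1,2,3,\dots$ and be linear in between. Put
\[
I=\{{\bf 1}\}\times[0,1],\qquad Y_z=I\cup\{(s,\gamma_z(1/\rho(s)))\colon s\ne{\bf 1}\},\qquad y_0=({\bf 1},0).
\]
Then $Y_z$ is compact, and the projection $Y_z\to S$ has $I$ as its only nondegenerate fiber. So $Y_z$ is a continuum and the projection is monotone. Since $Y_z\setminus I$ is dense, no proper closed subset projects onto $S$.

\begin{lemma}\label{Yz}
Each $Y_z$ embeds in $M$. If copies of $Y_z$ and $Y_{z'}$ in $M$ intersect, then they are equal.
\end{lemma}

\begin{proof}
By the Vietoris--Begle theorem, $\check H^1(Y_z)\cong\check H^1(S)\cong\mathbb Q$. Take $n\ge2$ with $\gamma_z(n)=0$, and attach $[0,1]$ by $0$ to the point $[J_n]$ of the circle $S^1/J_n$. Map $(s,y)\in Y_z$ to $[s_n]$ if $\rho(s)\ge1/n$, and to $y$ if $\rho(s)\le1/n$. This is continuous. On each fiber $y$ is constant, and either $s_n$ is constant or $\rho(s)\le1/n$. So the fibers are small for large $n$, and $Y_z$ embeds by Proposition~\ref{uni}.

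By Proposition~\ref{nested}, one of two intersecting copies contains the other. A proper subcontinuum of $Y_{z'}$ projects onto an arc or a point, so it lies in the preimage of an arc. This preimage is one-dimensional with $\check H^1=0$, so all its closed subsets have $\check H^1=0$. None of them is homeomorphic to $Y_z$.
\end{proof}

Let $O_z$ be the orbit of $\phi(y_0)$, where $\phi\colon Y_z\to M$ is any generic embedding.

\begin{lemma}\label{inv}
If $z_n-z_n'\to0$, then $O_z=O_{z'}$. If $O_z=O_{z'}$, then $\kappa(z_n)-z'_{n+j}\to0$ for some integer $j$ and some increasing homeomorphism $\kappa$ of $[0,1]$.
\end{lemma}

\begin{proof}
If $z_n-z'_n\to0$, then $\gamma_z-\gamma_{z'}\to0$ at infinity. So the bijection $Y_z\to Y_{z'}$ that preserves the first coordinate and fixes $I$ pointwise is a homeomorphism. Hence $O_z=O_{z'}$.

If $O_z=O_{z'}$, then Lemma~\ref{Yz} gives a homeomorphism $k\colon Y_z\to Y_{z'}$ fixing $y_0$. The preimage of any arc of $S$ through ${\bf 1}$ consists of $I$ and one or two rays oscillating onto it. Therefore $I$ is the arc component of $y_0$. So $k$ restricts to an increasing homeomorphism $\kappa$ of $I\cong[0,1]$, and induces a homeomorphism of $S$ fixing ${\bf 1}$. The latter takes $\lambda([0,1])$ to an arc with end ${\bf 1}$. Hence for large $t$ it takes $\lambda(1/t)$ to $\lambda(\pm1/\tau(t))$, where $\tau$ is an increasing homeomorphism between half-lines. By continuity of $k$, the functions $F=\kappa\gamma_z$ and $G=\gamma_{z'}\tau$ satisfy $F-G\to0$ at infinity.

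Let $0<c<\min(\kappa(\frac13),\frac13)$, and work far enough out that $|F-G|<c/2$. A zero of $F$ is joined to a zero of $G$ by an interval on which $G<c/2$, and hence $F<c$; the symmetric statement holds too. An interval on which both functions are less than $c$ contains at most one zero of each. So, for some $j$ and all large $n$, the $n$th zero of $\gamma_z$ is paired in this way with the $(n+j)$th zero of $\gamma_{z'}$. On the interval between this pair and the next one, both functions rise to $1$, fall to $\kappa(z_n)$ and $z'_{n+j}$ respectively, rise to $1$, and fall again. The quantity
\[
\max_{t_1\le t_2\le t_3}\bigl(\min(F(t_1),F(t_3))-F(t_2)\bigr),
\]
taken over this interval, equals $1-\kappa(z_n)$. For $G$ it equals $1-z'_{n+j}$. These numbers differ by at most twice the supremum of $|F-G|$ on the interval, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
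By Proposition~\ref{dense} and Theorem~\ref{generic}, it remains to count the orbits. Let $z,z'\in\{\frac13,\frac23\}^\N$ be not eventually constant, with $O_z=O_{z'}$. The map $\kappa$ of Lemma~\ref{inv} must fix $\frac13$ and $\frac23$, so $z_n=z'_{n+j}$ for large $n$. Each orbit thus comes from only countably many such $z$, and there are $2^{\aleph_0}$ orbits.
\end{proof}

An equivalence relation is \emph{classifiable by countable structures} if it is Borel reducible to isomorphism of countable structures in some countable language. The translation action of $c_0$ on $\R^\N$ is turbulent. By Hjorth's theorem \cite[Chapter 3]{Hj}, a Baire measurable assignment of countable structures to points of $\R^\N$ that is constant up to isomorphism on cosets of $c_0$ is constant up to isomorphism on a comeager set. We also use that analytic relations have Baire measurable uniformizations (Jankov--von Neumann), and that the quantifier ``for comeager many'' preserves analytic sets (Novikov); see \cite[18.1 and 29.22]{Ke}.

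\begin{proof}[Proof of Theorem \ref{C}(3)]
For $w\in\R^\N$ write $Y^w=Y_z$ and $O^w=O_z$, where $z_n=\frac12+\frac16\sin w_n$. By Lemma~\ref{inv}, $O^w$ depends only on $w+c_0$. Fix $w$ and choose $n_1<n_2<\cdots$ along which $\sin w_n$ converges. If $O^{w'}=O^w$, then $(\sin w'_{n_i+j})_i$ converges for some $j$. So $\{w'\colon O^{w'}=O^w\}$ is meager. By Hjorth's theorem, it now suffices to choose $x_w\in O^w$ in a Baire measurable way on a comeager $c_0$-invariant set; off that set we let $x_w$ be constant.

Embed $M$ in $Q$. Let $Z=C(S\times[0,1],Q)$ and $Z_w=\{\phi\in Z\colon\phi(Y^w)\subseteq M\}$. The relation $\phi\in Z_w$ is closed. Uniformize its part over each basic open subset of $Z$, using a fixed constant map into $M$ where the section is empty. This gives Baire measurable functions $\phi_k\colon\R^\N\to Z$ such that $\{\phi_k(w)\colon k\in\N\}$ is a dense subset of $Z_w$ for every $w$. They are all continuous on some dense $G_\delta$ set $W$.

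For $w\in W$ and $\beta\in\N^\N$ put $\psi_1=\phi_{\beta(1)}(w)$. Let $\psi_{i+1}=\phi_{\beta(i+1)}(w)$ if this map is at distance less than $2^{-i}$ from $\psi_i$, and $\psi_{i+1}=\psi_i$ otherwise. Then $\Psi(w,\beta)=\lim\psi_i\in Z_w$ is Borel, and is continuous in $\beta$. If $\beta(1),\dots,\beta(i)$ are fixed, the possible values of $\Psi(w,\beta)$ include all $\phi_k(w)$ at distance less than $2^{-i}$ from $\psi_i$. By the Tietze theorem, their restrictions to $Y^w$ are dense in a ball of $C(Y^w,M)$. So the map $\beta\mapsto\Psi(w,\beta)|_{Y^w}$ pulls back nowhere dense sets to nowhere dense sets. In particular, its value is a generic embedding for comeager many $\beta$.

Consequently, for $w\in W$, we have $x\in O^w$ if and only if for comeager many $\beta$ there is $h\in H(M)$ with $h(\Psi(w,\beta)(y_0))=x$. This relation is analytic. Hence so is $\{(w,x)\colon w\in W+c_0,\ x\in O^w\}$, and a uniformization of it gives the points $x_w$.
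\end{proof}

\section{Final remarks and an open problem}

Question 10.9 of \cite{CKR} asks whether every finite connected graph $A$ is a confluent image of a finite connected vertex-transitive graph. The answer is yes. Take the Cayley graph of the symmetric group on $A$ in which $\gamma$ is joined to $t\gamma$ for each transposition $t$ of two adjacent vertices. For fixed $a\in A$, the function $\gamma\mapsto\gamma(a)$ is a homomorphism onto $A$. Every edge at $\gamma(a)$ is the image of an edge at $\gamma$, so this homomorphism is confluent.

We have not described the comeager orbit intrinsically. It is contained in the invariant dense $G_\delta$ set of points at which $|\G|$ has the selection property.

\begin{question}
Do the points at which $|\G|$ has the selection property form a single orbit?
\end{question}

\begin{thebibliography}{99}

\bibitem{BK} A. Barto\v s and W. Kubi\'s, \emph{Hereditarily indecomposable continua as generic mathematical structures}, arXiv:2208.06886.

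\bibitem{BMT} I. Ben Yaacov, J. Melleray and T. Tsankov, \emph{Metrizable universal minimal flows of Polish groups have a comeagre orbit}, Geom. Funct. Anal. 27 (2017), 67--77.

\bibitem{CP} J. J. Charatonik and J. R. Prajs, \emph{On lifting properties for confluent mappings}, Proc. Amer. Math. Soc. 133 (2005), 577--585.

\bibitem{CKR} W. J. Charatonik, A. Kwiatkowska and R. P. Roe, \emph{The projective \fra\ limit of the family of all connected finite graphs with confluent epimorphisms}, arXiv:2206.12400.

\bibitem{Hj} G. Hjorth, \emph{Classification and Orbit Equivalence Relations}, Math. Surveys Monogr. 75, Amer. Math. Soc., 2000.

\bibitem{IS} T. Irwin and S. Solecki, \emph{Projective \fra\ limits and the pseudo-arc}, Trans. Amer. Math. Soc. 358 (2006), 3077--3096.

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem{KV} P. Krupski and B. Vejnar, \emph{The complexity of the classification problems of finite-dimensional continua}, Topology Appl. 267 (2019).

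\bibitem{OP} L. G. Oversteegen and J. R. Prajs, \emph{On confluently graph-like compacta}, Fund. Math. 178 (2003), 109--127.

\bibitem{PS} A. Panagiotopoulos and S. Solecki, \emph{A combinatorial model for the Menger curve}, arXiv:1803.02516.

\bibitem{Pi} S. T. Piantadosi, \emph{Symbolic dynamics on free groups}, Discrete Contin. Dyn. Syst. 20 (2008), 725--738.

\bibitem{W} M. Wojdys\l awski, \emph{R\'etractes absolus et hyperespaces des continus}, Fund. Math. 32 (1939), 184--192.

\end{thebibliography}

\end{document}
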